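\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath, amsfonts, amsthm, amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\ad}{\dim_{\mathrm{A}}}
\newcommand{\ld}{\dim_{\mathrm{L}}}
\newcommand{\hd}{\dim_{\mathrm{H}}}
\newcommand{\ubd}{\overline{\dim}_{\mathrm{B}}}
\newcommand{\hm}{d_{\mathbb{H}}}
\newcommand{\kmin}{k_{\min}}
\newcommand{\kmax}{k_{\max}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rb}{\overline{\mathbb{R}^{n}}}
\newcommand{\Hn}{\mathbb{H}^{n+1}}

\title{Weak tangents and the Assouad and lower dimensions\\ of Kleinian limit sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Fraser's formulae for the Assouad and lower dimensions
of the limit set of a geometrically finite Kleinian group. We first show that
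every weak tangent of the limit set is either a M\"obius copy of the limit set or
a round sphere whose dimension is the rank of a cusp. Both formulae then follow by
an elementary subdivision argument. The proof uses neither the Patterson-Sullivan
measure nor horoballs, and assumes no previous result on the dimension of limit sets.
\end{abstract}

\section{Introduction}

\subsection{Limit sets of Kleinian groups and geometric finiteness}

Let $d \geq 1$ and let $\Gamma$ be a \emph{Kleinian group}, that is, a discrete
group of orientation preserving isometries of the Poincar\'e ball
$(\mathbb{D}^{d+1}, \hm)$. The orbit of a point $o \in \mathbb{D}^{d+1}$
accumulates on a compact $\Gamma$-invariant set
$L = L(\Gamma) \subseteq \mathbb{S}^d$, called the \emph{limit set}, to which we
give the Euclidean metric of $\R^{d+1}$. The \emph{Poincar\'e exponent} is
\[
\delta = \inf \Big\{ s>0 \ : \ \sum_{\gamma \in \Gamma} e^{-s \hm(o, \gamma(o))} < \infty \Big\}.
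\]
Neither $L$ nor $\delta$ depends on $o$. We always assume that $\Gamma$ is
\emph{non-elementary}, meaning that $L$ has more than two points. In this case the
orbit of every point of $L$ is dense in $L$. See \cite{ratcliffe} for background.

A point $x \in L$ is \emph{conical} if infinitely many points of $\Gamma(o)$ lie
within a bounded distance of a geodesic ray ending at $x$. A fixed point $p$ of a
parabolic element is \emph{bounded} if its stabiliser $\Gamma_p$ acts cocompactly
on $L \setminus \{p\}$. We use geometric finiteness in the standard form due to
Beardon and Maskit \cite{beardonmaskit} and Bowditch \cite[(GF2)]{bowditch}, on
which \cite{fraser} also relies: $\Gamma$ is \emph{geometrically finite} if every
parabolic fixed point is bounded and all other points of $L$ are conical.

The \emph{rank} $k(p)$ of a parabolic fixed point $p$ is the largest rank of a free
Abelian subgroup of $\Gamma_p$. The smallest and largest ranks which occur are
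denoted by $\kmin$ and $\kmax$. If $p$ is moved to $\infty$ in the upper half-space
model, then $\Gamma_p$ becomes a discrete group of Euclidean isometries preserving
the height coordinate. By Bieberbach's theorem, it then leaves invariant an affine
subspace of the boundary of dimension $k(p)$ and acts cocompactly on it, see
\cite[Sections 5.4 and 5.5]{ratcliffe}.

For geometrically finite groups, Patterson \cite{patterson} and Sullivan
\cite{sullivan} showed that $L$ has Hausdorff dimension $\delta$. Bishop and Jones
\cite{bishopjones} and Stratmann and Urba\'nski \cite{su} later obtained the same
value for the box dimension. Fraser \cite{fraser} discovered that the Assouad and
lower dimensions also depend on the ranks, and this is the result we reprove.

\subsection{Assouad and lower dimensions and weak tangents}

Write $|A|$ for the diameter of $A \subseteq \R^n$, $B(x,R)$ for an open ball, and
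$N_r(A)$ for the least number of sets of diameter at most $r$ which cover $A$. Let
$F \subseteq \R^n$ be compact with $|F|>0$. Its \emph{Assouad dimension} $\ad F$ is
the infimum of those $s \geq 0$ for which some constant $C>0$ satisfies
\[
N_r\big(B(x,R) \cap F\big) \leq C (R/r)^s \qquad \text{for all } x \in F \text{ and } 0<r<R<|F|.
\]
Its \emph{lower dimension} $\ld F$ is the supremum of those $s \geq 0$ for which
some $C>0$ satisfies the reverse inequality for all such $x,r,R$. These are related
to the Hausdorff and upper box dimensions by
\begin{equation} \label{order}
\ld F \leq \hd F \leq \ubd F \leq \ad F,
\end{equation}
see \cite{book}.

Equip $\Rb = \R^n \cup \{\infty\}$ with the chordal metric. Convergence of compact
subsets of $\Rb$ always refers to the associated Hausdorff metric, in which every
sequence of non-empty compact sets has a convergent subsequence. A
\emph{magnification} of $F$ is a set
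\[
F_{x,R} = (F-x)/R \qquad (x \in F, \ 0<R \leq |F|),
\]
and a \emph{weak tangent} of $F$ is a limit of magnifications. We do not require
that $R \to 0$. Every magnification contains $0$ and a point outside $B(0,1/2)$,
and hence so does every weak tangent.

\section{Results}

Our purpose is to prove the main theorem of \cite{fraser}.

\begin{thm}[Fraser] \label{main}
If $\Gamma$ is a non-elementary geometrically finite Kleinian group containing a
parabolic element, then
\[
\ad L = \max\{\kmax, \, \delta\} \qquad \text{and} \qquad \ld L = \min\{\kmin, \, \delta\}.
\]
\end{thm}

Theorem \ref{main} is proved in Section \ref{mainproof}, for all $d \geq 1$ and with
torsion allowed. It is deduced from the following description of the weak tangents
of $L$. A \emph{round $k$-sphere} is a M\"obius image of $V \cup \{\infty\}$, where
$V$ is a $k$-dimensional linear subspace.

\begin{thm} \label{tangents}
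Let $\Gamma$ be a non-elementary geometrically finite Kleinian group, and regard
$L \subseteq \mathbb{S}^d$ as a subset of $\R^n$ with $n=d+1$.
\begin{enumerate}
\item[(i)] Every weak tangent of $L$ is either a M\"obius image of $L$ or a round
$k(p)$-sphere for some parabolic fixed point $p$.
\item[(ii)] For every parabolic fixed point $p$ there is a linear subspace $V$ of
dimension $k(p)$ such that $L_{p,R} \to V \cup \{\infty\}$ as $R \to 0$.
\end{enumerate}
\end{thm}

Theorem \ref{tangents} is proved in Section \ref{tangentsproof}.

\subsection{Earlier work and observations}

\textbf{Comparison with the original proof:} The difficult parts of Theorem
\ref{main} are the upper bound for $\ad L$ and the lower bound for $\ld L$. The
proof in \cite{fraser} uses the global measure formula, a Dirichlet type theorem
and estimates for shadows of squeezed horoballs, all taken from \cite{sv}, together
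with the inequality $\delta>\kmax/2$. It computes the regularity dimensions of the
Patterson-Sullivan measure, establishes a local count of horoballs, and then splits
packings and covers according to depth in the cusps. Fraser and Stuart
\cite{fraserstuart} refine this method to compute the Assouad and lower spectra. We
need none of these ingredients, because at each location we may choose whichever
smaller scales are convenient, and a single weak tangent is enough to make this
choice. Our argument concerns only the set $L$, and does not recover the separate
results on measures and spectra in those papers.

\textbf{Sources of the ideas:} In \cite[Section 9.3]{book}, a weak tangent at a
parabolic point, as in Theorem \ref{tangents}(ii), is used for the two easy bounds
$\ad L \geq \kmax$ and $\ld L \leq \kmin$. The details of the two difficult bounds
are omitted there. Our contribution is to obtain them by listing \emph{all} the weak
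tangents. The principle that weak tangents determine the Assouad dimension is due to
Furstenberg \cite{furstenberg}, see also K\"aenm\"aki, Ojala and Rossi
\cite[Proposition 5.7]{kor}. Its counterpart for the lower dimension is due to
Fraser, Howroyd, K\"aenm\"aki and Yu \cite[Theorem 1.1]{fhky}. Lemmas \ref{cover}
and \ref{pack} are versions of these two results, and their short proofs adapt the
stopping argument for trees in \cite{fhky}. Lemma \ref{exponent} is well known, and
its second half is proved much as in \cite{bishop, monthly}. The nearest point
argument in Section \ref{tangentsproof} is the classical analysis of the ends of a
Dirichlet domain, compare \cite{beardonmaskit, bowditch}. Compactness arguments for
rescaled limit sets also have a long history, see for example \cite{tukia}.

\textbf{The parabolic free case:} If there are no parabolic elements, the proof
applies with all mention of ranks deleted, and gives $\ld L = \ad L = \delta$.

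\section{Notation and preliminary results}

We write $A \lesssim B$ when $A/B$ is bounded above by a constant depending only on
$\Gamma$ and the base point, and $A \approx B$ when also $B \lesssim A$. Hausdorff
and box dimensions of subsets of $\Rb$ are taken in the chordal metric. They are
M\"obius invariant, since M\"obius maps are bi-Lipschitz in this metric, and they
agree with the Euclidean ones on bounded sets.

From now on $\Gamma$ is non-elementary and geometrically finite, and $n=d+1$. The
elements of $\Gamma$ are M\"obius maps of $\Rb$, so they extend to isometries of the
upper half-space $\Hn = \R^n \times (0,\infty)$. The hemisphere bounded by
$\mathbb{S}^d$ is an invariant, totally geodesic copy of $\mathbb{D}^{d+1}$.
Therefore passing to $\Hn$ does not change $L$, $\delta$, the conical and parabolic
points, or the ranks. We work in $\Hn$ throughout, since Euclidean magnifications of
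$L \subseteq \R^n$ then extend to hyperbolic isometries. Distances are given by
\begin{equation} \label{dist}
2\cosh \hm\big((y,h),(y',h')\big) = \frac{\|y-y'\|^2+h^2+h'^2}{hh'}.
\end{equation}
We will use the following fact both for $\Gamma$ and for its conjugates:
\begin{equation} \label{hull}
\text{if $(y,h)$ lies on a geodesic with both ends in $L$, then } \ \mathrm{dist}(y, L \setminus\{\infty\}) \leq h.
\end{equation}
Indeed, $y \in L$ if the geodesic is vertical, and $\|y-a\| \, \|y-b\| = h^2$ if it
is a semicircle with ends $a$ and $b$.

The first two lemmas concern the group.

\begin{lma}[Cusp lemma] \label{cusp}
Suppose $\Gamma$ has been conjugated so that $\infty$ is a parabolic fixed point, of
rank $k$. Then $L \setminus \{\infty\}$ lies within a bounded Euclidean distance of
the orbit $\Gamma_\infty(0)$. Moreover, there is a $k$-dimensional linear subspace
$V$ such that $tL \to V \cup \{\infty\}$ as $t \to 0$.
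\end{lma}

\begin{proof}
The group $\Gamma_\infty$ acts by Euclidean isometries, and it acts cocompactly both
on $L \setminus \{\infty\}$ and on an affine subspace $W$ of dimension $k$. Both sets
are therefore at finite Euclidean Hausdorff distance from $\Gamma_\infty(0)$. If $V$
is the translate of $W$ through $0$, it follows that $t(L \setminus\{\infty\})$ is at
Euclidean Hausdorff distance $O(t)$ from $tV=V$.
\end{proof}

\begin{lma}[Exponent lemma] \label{exponent}
We have $\hd L \leq \delta$, and $\ubd (L \cap U) \geq \delta$ for every open set $U$
which meets $L$.
\end{lma}

\begin{proof}
Choose $o$ on a geodesic with both ends in $L$, and write
$\gamma(o) = (y_\gamma,h_\gamma)$. Each $\gamma(o)$ lies on a semicircle with ends in
$L \subseteq \mathbb{S}^d$, so $\|y_\gamma\| \leq 1$ and $h_\gamma \leq 1$. Hence
(\ref{dist}) gives $e^{-\hm(o,\gamma(o))} \approx h_\gamma$, and $\delta$ is the
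exponent of convergence of $\sum_\gamma h_\gamma^s$.

For each conical point there is an integer $c$ such that the point lies in
$B(y_\gamma, c h_\gamma)$ for infinitely many $\gamma$. Thus, if
$\sum_\gamma h_\gamma^s<\infty$, the conical points have zero $s$-dimensional
Hausdorff measure. The rest of $L$ is countable, so $\hd L \leq \delta$.

Next, cover $L$ by $N_r(L)$ sets of diameter at most $r$. If $r/2<h_\gamma \leq r$,
then $y_\gamma$ is within $r$ of one of these sets, by (\ref{hull}). Orbit points
associated with the same set are a uniformly bounded hyperbolic distance apart, by
(\ref{dist}). By discreteness, there are therefore $\lesssim N_r(L)$ such $\gamma$.
Consequently
\[
\sum_{\gamma \in \Gamma} h_\gamma^s \ \lesssim \ \sum_{j=0}^\infty 2^{-js} N_{2^{-j}}(L) \ < \ \infty
\]
for $s> \ubd L$, which shows that $\ubd L \geq \delta$. Finally, since orbits are
dense in the compact set $L$, finitely many $\Gamma$-images of $L \cap U$ cover $L$.
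Hence $\ubd (L \cap U) = \ubd L$.
\end{proof}

The other two lemmas apply to any compact $F \subseteq \R^n$ with $|F|>0$ and any
$s>0$.

\begin{lma}[Covering lemma] \label{cover}
If $\hd E<s$ for every weak tangent $E$ of $F$, then $\ad F \leq s$.
\end{lma}

\begin{proof}
Let $D$ be the closed unit ball. We claim that there is $\eta>0$ such that, for every
magnification $F'$, the set $F' \cap D$ has a finite cover by balls $U_i$ with
$|U_i| \geq \eta$ and $\sum_i |U_i|^s \leq 1/2$. If not, choose magnifications $F_m$
for which $\eta=1/m$ fails, and pass to a subsequence converging to a weak tangent
$E$. The compact set $E \cap D$ has Hausdorff dimension less than $s$, so it has a
finite cover by open balls $U_i$ with $\sum_i |U_i|^s \leq 1/2$. These balls also
cover $F_m \cap D$ for large $m$, which is a contradiction once
$1/m< \min_i |U_i|$.

Call $\rho \in (0,|F|]$ a \emph{label} for a non-empty set $A \subseteq F$ if
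$|A| \leq \rho$. Applying the claim to $F_{a,\rho}$, with $a \in A$, splits $A$ into
finitely many pieces with labels $\rho_i$ satisfying
\[
\rho_i \geq \eta \rho \qquad \text{and} \qquad \sum_i \rho_i^s \leq \rho^s/2.
\]
Given $x \in F$ and $0<r<R<|F|$, start with $B(x,R) \cap F$, labelled by
$\min\{2R,|F|\}$, and keep splitting every piece whose label exceeds $r$. Each split
multiplies labels by at most $2^{-1/s}$, so the process stops. The final labels lie
in $(\eta r, r]$ and the sum of their $s$th powers is at most $(2R)^s$. Therefore
$N_r(B(x,R) \cap F) \leq (2/\eta)^s (R/r)^s$.
\end{proof}

\begin{lma}[Packing lemma] \label{pack}
If $\ubd \big(E \cap B(0,1/2)\big)>s$ for every weak tangent $E$ of $F$, then
$\ld F \geq s$.
\end{lma}

\begin{proof}
We claim that there is $\eta>0$ such that, for every magnification $F'$, there are
$\lambda \in [\eta, 1/2]$ and at least $\lambda^{-s}$ points of $F' \cap B(0,1/2)$
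with mutual distances greater than $2\lambda$. If not, choose magnifications $F_m$
for which $\eta=1/m$ fails, and pass to a subsequence converging to a weak tangent
$E$. By hypothesis, $E \cap B(0,1/2)$ contains such a finite set of points for some
$\lambda \in (0,1/2]$. For large $m$, a small perturbation of this set lies in $F_m$
and has the same properties, which is a contradiction once $1/m<\lambda$.

Thus every open ball centred in $F$ with radius $\rho \leq |F|$ contains finitely
many disjoint open balls centred in $F$ with radii $\rho_i$ satisfying
\[
\eta \rho \leq \rho_i \leq \rho/2 \qquad \text{and} \qquad \sum_i \rho_i^s \geq \rho^s.
\]
Given $x \in F$ and $0<r<R<|F|$, start with $B(x,R)$ and keep replacing in this way
every ball whose radius exceeds $r/\eta$. The process stops with disjoint balls
centred in $B(x,R) \cap F$. Their radii lie in $(r,r/\eta]$ and the sum of the $s$th
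powers of the radii is at least $R^s$. There are thus at least $(\eta R/r)^s$
centres, and they are more than $r$ apart. Therefore
$N_r(B(x,R) \cap F) \geq \eta^s (R/r)^s$.
\end{proof}

\section{The weak tangents of $L$: proof of Theorem \ref{tangents}} \label{tangentsproof}

\subsection{An arbitrary weak tangent: part (i)}

We use the standard compactness property of the isometry group. If a sequence of
isometries of $\Hn$ carries one hyperbolically bounded sequence of points to another,
then a subsequence converges uniformly on $\Rb$ to a M\"obius map.

Let $E$ be a weak tangent. All we need to know is that $E$ has at least two points and
that $g_m(L) \to E$ for some M\"obius maps $g_m$. Fix a point $w$ on a geodesic with
both ends in $E$. Approximating the two ends, we find points $w_m \to w$ lying on
geodesics with both ends in $g_m(L)$. Then $z_m = g_m^{-1}(w_m)$ lies on a geodesic
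with both ends in $L$. Replacing $g_m$ by $g_m \gamma_m$ with $\gamma_m \in \Gamma$
does not change $g_m(L)$, so we may arrange that
\begin{equation} \label{nearest}
\hm(z_m, o) \leq \hm(z_m, \gamma(o)) \qquad \text{for all } \gamma \in \Gamma.
\end{equation}
Pass to a subsequence so that $z_m \to z \in \Hn \cup \Rb$. If $z \in \Hn$, then a
subsequence of $g_m$ converges to a M\"obius map $g$, and $E=g(L)$.

Otherwise $z \in L$, by (\ref{hull}). Conjugate so that $z=\infty$ and $o=(0,1)$,
adjusting the maps $g_m$ accordingly. Write $z_m=(y_m,h_m)$, so that
$\|y_m\|^2+h_m^2 \to \infty$. For an orbit point $\gamma(o)=(y,h)$, formula
(\ref{dist}) turns (\ref{nearest}) into
\begin{equation} \label{key}
h \, \big(\|y_m\|^2+h_m^2+1\big) \ \leq \ \|y_m-y\|^2+h_m^2+h^2.
\end{equation}
Letting $m \to \infty$ gives $h \leq 1$. The orbit has bounded height, so $\infty$ is
not conical and must be a parabolic fixed point.

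For $\gamma \in \Gamma_\infty$ we have $\gamma(o) = (\gamma(0),1)$, and (\ref{key})
reads $\|y_m\| \leq \|y_m-\gamma(0)\|$. Hence, by Lemma \ref{cusp} and (\ref{hull}),
there is a constant $C$ such that
\[
\|y_m\| \ = \ \mathrm{dist}(y_m, \Gamma_\infty(0)) \ \leq \ \mathrm{dist}(y_m, L \setminus \{\infty\}) + C \ \leq \ h_m + C.
\]
It follows that $h_m \to \infty$ and that the points $z_m/h_m = (y_m/h_m,1)$ form a
hyperbolically bounded sequence. The isometries $u_m(x) = g_m(h_m x)$ carry these
points to $w_m$, so along a subsequence they converge to a M\"obius map $u$. By Lemma
\ref{cusp},
\[
g_m(L) = u_m(L/h_m) \to u(V \cup \{\infty\}),
\]
where $\dim V = k(\infty)$. Thus $E$ is a round $k(\infty)$-sphere. \qed

\subsection{The tangent at a parabolic point: part (ii)}

Translate so that $p=0$ and let $\iota(x) = x/\|x\|^2$. Then $\iota(L)$ is the limit
set of $\iota \Gamma \iota$, for which $\infty$ is a parabolic fixed point of rank
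$k(p)$. By Lemma \ref{cusp}, as $R \to 0$ we have
\[
L_{p,R} = \iota\big(R \, \iota(L)\big) \to \iota(V \cup \{\infty\}) = V \cup \{\infty\},
\]
where $V$ is a linear subspace of dimension $k(p)$. \qed

\section{The dimensions of $L$: proof of Theorem \ref{main}} \label{mainproof}

\subsection{The Assouad dimension}

\subsubsection{Lower bound: $\ad L \geq \max\{\kmax, \, \delta\}$}

Lemma \ref{exponent} and (\ref{order}) give $\ad L \geq \delta$. Let $p$ be a
parabolic fixed point, let $V$ be as in Theorem \ref{tangents}(ii), and fix
$\lambda \in (0,1/2)$. For all sufficiently small $R$, the set
$L_{p,R} \cap B(0,1)$ lies within $\lambda$ of $V$ and comes within $\lambda$ of
every point of $V \cap B(0,1/2)$. For such $R$,
\begin{equation} \label{flat}
N_{\lambda R}\big(B(p,R) \cap L\big) = N_\lambda\big(L_{p,R} \cap B(0,1)\big) \approx \lambda^{-k(p)},
\end{equation}
with constants independent of $\lambda$. Since $\lambda$ is arbitrarily small,
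$\ad L \geq k(p)$.

\subsubsection{Upper bound: $\ad L \leq \max\{\kmax, \, \delta\}$}

By Theorem \ref{tangents}(i) and Lemma \ref{exponent}, every weak tangent of $L$ has
Hausdorff dimension at most $\max\{\kmax, \delta\}$. Lemma \ref{cover} therefore
gives $\ad L \leq s$ for every $s>\max\{\kmax, \delta\}$.

\subsection{The lower dimension}

\subsubsection{Upper bound: $\ld L \leq \min\{\kmin, \, \delta\}$}

Lemma \ref{exponent} and (\ref{order}) give $\ld L \leq \delta$. Letting
$\lambda \to 0$ in (\ref{flat}) gives $\ld L \leq k(p)$ for every parabolic fixed
point $p$.

\subsubsection{Lower bound: $\ld L \geq \min\{\kmin, \, \delta\}$}

Let $E$ be a weak tangent of $L$ and recall that $0 \in E$. If $E$ is a round
$k(p)$-sphere, then $E \cap B(0,1/2)$ has box dimension $k(p) \geq \kmin$. Otherwise
$E=g(L)$ for a M\"obius map $g$, by Theorem \ref{tangents}(i). Lemma \ref{exponent},
applied to $U = g^{-1}(B(0,1/2))$, then shows that $E \cap B(0,1/2)$ has upper box
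dimension at least $\delta$. Lemma \ref{pack} therefore gives $\ld L \geq s$ whenever
$0<s<\min\{\kmin,\delta\}$. This completes the proof of Theorem \ref{main}. \qed

\end{document}
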